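\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inprod}[2]{\langle #1, #2 \rangle}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\Mag}[1]{\operatorname{Mag}\left(#1\right)}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Magnitude and the distance to an ellipsoid]{Magnitude,
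  Holmes--Thompson intrinsic volumes, and the distance to an ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Meckes bounded the magnitude of a convex body in a hypermetric normed
  space from above by a combination of its Holmes--Thompson intrinsic
  volumes. We determine when this bound can be reversed. The least
  dilation which reverses it in every hypermetric norm lies between two
  fixed powers of the Banach--Mazur distance from the body to an
  ellipsoid, with constants independent of the dimension. As
  applications, we settle Meckes's conjectures on the finiteness of
  magnitude in $L_1$ and on its behavior at small scales. The first
  holds for all compact linear images of the unit ball of a Banach space
  exactly when that space is isomorphic to a Hilbert space. The second
  holds in every norm exactly for ellipsoids. The main step is a
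  characterization of Hilbert space by entire functions of exponential
  type.
\end{abstract}

\maketitle

MSC class: 52A21; 46B20, 46C15, 51F99

\section{Introduction}
\label{S:intro}

Leinster's magnitude \cite{Leinster} assigns to a compact metric space
an effective number of points. A recurring theme in its study is the
comparison between the magnitude of a convex set and its intrinsic
volumes; see \cite{LeMe-survey} for background and \cite{Pendyala,RoWi}
for recent work. The most general comparison of this kind is an upper
bound of Meckes \cite{MM-HT}, valid in all finite-dimensional subspaces
of $L_1$. It is strong enough to imply Mahler's conjecture for zonoids
and Sudakov's inequality, and Meckes made two conjectures to the effect
that it describes magnitude accurately.

Our main result, Theorem \ref{T:main}, says that this bound is accurate
in every norm, up to a bounded rescaling, if and only if the convex set
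is within bounded Banach--Mazur distance of an ellipsoid. Both
implications are quantitative and independent of the dimension. We use
them to decide the two conjectures.

A normed space $E = (\R^n, \norm{\cdot})$ is \textbf{hypermetric} if it
embeds isometrically in $L_1$, or equivalently if
\begin{equation}
  \label{E:rho}
  \norm{x} = \int \abs{\inprod{x}{y}} \, d\rho(y)
\end{equation}
for some nonnegative measure $\rho$ on $\R^n$. Exactly one such $\rho$
is even and carried by $S^{n-1}$; it is the \textbf{generating measure}
of $E$. Finite-dimensional subspaces of $L_p$, $1 \le p \le 2$, are
hypermetric.

For a nonempty compact subset $X$ of $E$ or of $L_1$, let
$\mathcal{M}_1(X)$ be the set of finite signed Borel measures on $X$ of
total mass $1$. The \textbf{magnitude} of $X$ is given by
\begin{equation}
  \label{E:mag}
  \frac{1}{\Mag{X, \norm{\cdot}}} = \inf_{\theta \in \mathcal{M}_1(X)}
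  \iint e^{-\norm{x-y}} \, d\theta(x) \, d\theta(y).
\end{equation}
It increases with $X$. We omit the norm when it is understood.

The \textbf{Holmes--Thompson intrinsic volumes} of a nonempty compact
convex set $K \subseteq E$ are $\mu_0^E(K) = 1$ and
\begin{equation}
  \label{E:HT}
  \mu_m^E(K) = \frac{2^m}{m!} \int \vol_m(AK) \, d\rho(y_1) \cdots
  d\rho(y_m), \qquad 1 \le m \le n,
\end{equation}
where $A$ is the matrix with rows $y_1, \dots, y_m$. This is a formula
of Schneider and Wieacker \cite{ScWi}, normalized as in \cite{MM-HT}.
By homogeneity, any $\rho$ satisfying \eqref{E:rho} may be used in it.
The functional $\mu_m^E$ is monotone, translation-invariant and
$m$-homogeneous, and it is unchanged if $E$ is replaced by a subspace
containing $K$. If $h_K$ is the support function of $K$ and
$w_K = h_{K-K}$ is its width function, then
$\mu_1^E(K) = 2 \int w_K \, d\rho$. For a compact convex subset $K$ of
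$L_p$, $1 \le p \le 2$, we let $\mu_1(K)$ be the supremum of $\mu_1$
over the finite-dimensional sections of $K$.

\begin{thm}[{\cite[Theorem 1.2]{MM-HT}}]
  \label{T:Meckes}
  For every nonempty compact convex set $K$ in a hypermetric normed
  space $E$,
  \[
    \Mag{K} \le \sum_{m=0}^n 4^{-m} \mu_m^E(K) \le e^{\mu_1^E(K)/4}.
  \]
\end{thm}

By a \textbf{convex body} we mean a compact convex set
$K \subseteq \R^n$ with nonempty interior. Let $\lambda(K)$ be the
infimum of those $\lambda > 0$ for which the reverse inequality
\begin{equation}
  \label{E:reverse}
  \sum_{m=0}^n 4^{-m} \mu_m^E(K) \le \Mag{\lambda K, \norm{\cdot}}
\end{equation}
holds in every hypermetric space $E = (\R^n, \norm{\cdot})$. Since the
norm may be rescaled, this is a statement about all dilates of $K$. Let
$d(K)$ be the \textbf{Banach--Mazur distance} from $K$ to the Euclidean
ball: the least $d$ such that $K$ contains an ellipsoid $\mathcal{E}$
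and is contained in a translate of $d \mathcal{E}$.

We write $B_q^n$ for the unit ball of $\ell_q^n$, $\abs{\cdot}$ for the
Euclidean norm, and $\omega_m = \vol_m(B_2^m)$. The letters $c, C$ denote
positive absolute constants, and $c_p, C_p$ denote positive constants
depending only on $p$. Their values may change between occurrences.

\begin{thm}
  \label{T:main}
  For every $n$ and every convex body $K \subseteq \R^n$,
  \[
    c \, d(K)^{1/4} \le \lambda(K) \le 50 \, d(K).
  \]
  The exponent $1/4$ can be replaced by $1/3$ if $K = -K$, and by $1$
  if $K$ is a simplex or $K = B_q^n$ with $1 \le q \le \infty$.
\end{thm}

For ellipsoids the upper bound reads as follows. Throughout, an
ellipsoid may have empty interior.

\begin{thm}
  \label{T:ellipsoid}
  If $\mathcal{E}$ is an ellipsoid in a hypermetric normed space $E$,
  then
  \[
    \sum_{m=0}^n 200^{-m} \mu_m^E(\mathcal{E}) \le \Mag{\mathcal{E}}
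    \le \sum_{m=0}^n 4^{-m} \mu_m^E(\mathcal{E}).
  \]
\end{thm}

Combining Theorem \ref{T:main} with John's theorem, and considering the
simplex and the cube, gives the worst case in each dimension.

\begin{cor}
  Inequality \eqref{E:reverse} holds with $\lambda = 50 n$ for all
  convex bodies in $\R^n$, and with $\lambda = 50 \sqrt{n}$ for all
  symmetric ones. Both values are optimal up to an absolute constant.
\end{cor}

We turn to the conjectures from \cite{MM-HT}. In the first, the
sufficiency of $\mu_1(K) < \infty$ is \cite[Corollary 1.4]{MM-HT}.

\begin{conj}[{\cite[Conjecture 1.5]{MM-HT}}]
  \label{C:finite}
  A compact convex set $K \subseteq L_1$ has finite magnitude exactly
  when $\mu_1(K) < \infty$.
\end{conj}

\begin{thm}
  \label{T:finite}
  Let $Y$ be a real Banach space with unit ball $B_Y$.
  \begin{enumerate}
  \item If $Y$ is isomorphic to a Hilbert space, then Conjecture
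    \ref{C:finite} holds for $K = \overline{T B_Y}$ whenever
    $T: Y \to L_1$ is a compact operator.
  \item Otherwise, for each $1 \le p < 2$ there is a compact operator
    $T : Y \to L_p$ such that $K = \overline{T B_Y}$ satisfies
    $\mu_1(K) = \infty$ and $\Mag{tK} \le e^t$ for all $t > 0$.
  \end{enumerate}
\end{thm}

Since $L_p$ embeds isometrically in $L_1$, the conjecture fails even for
symmetric subsets of uniformly convex and uniformly smooth subspaces of
$L_1$.

\begin{conj}[{\cite[Conjecture 1.7]{MM-HT}}]
  \label{C:first-order}
  Every nonempty compact convex set $K$ in a hypermetric normed space
  $E$ satisfies
  \begin{equation}
    \label{E:first-order}
    \Mag{tK} = 1 + \tfrac{1}{4} \mu_1^E(K) \, t + o(t) \qquad
    \text{as } t \to 0^+.
  \end{equation}
\end{conj}

\begin{thm}
  \label{T:first-order}
  Formula \eqref{E:first-order} holds for every ellipsoid in every
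  hypermetric normed space. If the generating measure of $E$ has full
  support, as it does for $E = \ell_p^n$ with $1 < p \le 2$, then
  \eqref{E:first-order} holds only for ellipsoids.
\end{thm}

The closest earlier results concern small scales. Formula
\eqref{E:first-order} was proved for odd-dimensional Euclidean balls in
\cite{MM-intrinsic}. Pendyala \cite{Pendyala}, confirming a conjecture
of Roff and Willerton \cite{RoWi}, identified the derivative of
$\Mag{tX}$ at $0$ with the maximal energy of $X$ (Proposition
\ref{T:energy} below). That energy had been computed for Euclidean balls
by Hinrichs, Nickolas and Wolf \cite{HNW}, and for ellipsoids by
Carando, Galicer and Pinasco \cite{CGP}, so the first assertion of
Theorem \ref{T:first-order} is a small step beyond known results.
Pendyala also showed that the first inequality of Theorem
\ref{T:Meckes} can be strict for a triangle in $\ell_1^3$. Isolated
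counterexamples to both conjectures can in fact be built from simplices;
see the remark in Section \ref{S:finite}. The main work below is to show
that, for every body far from an ellipsoid, some norm makes Theorem
\ref{T:Meckes} inaccurate.

Section \ref{S:upper} contains the proof of Theorem \ref{T:ellipsoid}
and of the upper bound in Theorem \ref{T:main}. Section \ref{S:entire}
gives a criterion for a normed space to be nearly Euclidean, from which
the lower bounds are derived in Section \ref{S:lower}. The two
conjectures are treated in Sections \ref{S:finite} and
\ref{S:first-order}. Section \ref{S:remarks} records the resulting
characterization of Hilbert space and the limits of our results.

\section{Proof of the upper bound in Theorem \ref{T:main}}
\label{S:upper}

Theorem \ref{T:Meckes} implies a reverse Santal\'o inequality. We will
reverse it for ellipsoids by means of the Santal\'o inequality itself,
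in the functional form due to Ball \cite{Ball} (see also \cite{AKM}): if
$\varphi$ is an even convex function on $\R^n$ with
$0 < \int e^{-\varphi} < \infty$ and $\varphi^*$ is its Legendre
transform, then
\begin{equation}
  \label{E:Santalo}
  \int e^{-\varphi} \int e^{-\varphi^*} \le (2\pi)^n.
\end{equation}

Fix a hypermetric space $E = (\R^n, \norm{\cdot})$. By Bochner's
theorem there is a random vector $\Xi$ with
$\E e^{i \inprod{\Xi}{x}} = e^{-\norm{x}}$. With
$\widehat{\theta}(\xi) = \int e^{i\inprod{\xi}{x}} \, d\theta(x)$, the
double integral in \eqref{E:mag} equals
$\E \vert \widehat{\theta}(\Xi) \vert^2$.

\begin{lemma}
  \label{T:small-ball}
  For $1 \le m \le n$ and $r > 0$,
  \[
    \Prob\bigl(\abs{\Xi} \le r\bigr) \le
    \frac{(2\pi e r/m)^m}{\mu_m^E(B_2^n)}.
  \]
\end{lemma}

\begin{proof}
  Let $Z$ be the zonoid with $h_Z = \norm{\cdot}$. We have
  $\vol_m(A B_2^n) = \omega_m \sqrt{\det AA^t}$. Comparing \eqref{E:HT}
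  with the formula for the classical intrinsic volumes of a zonoid
  \cite[Section 5.3]{Schneider} therefore gives
  \begin{equation}
    \label{E:zonoid}
    \mu_m^E(B_2^n) = \omega_m V_m(Z).
  \end{equation}
  For $s > 0$, let $\varphi(x) = s\norm{x} + \abs{x}^2/2$. Then
  $\varphi^* = \dist(\cdot, sZ)^2/2$, and Steiner's formula gives
  $\int e^{-\varphi^*} = \sum_k (2\pi)^{(n-k)/2} s^k V_k(Z)$. If $g$ is
  a standard Gaussian vector, \eqref{E:Santalo} yields
  \[
    \E e^{-s^2 \abs{\Xi}^2/2} = \E e^{-s \norm{g}}
    = (2\pi)^{-n/2} \int e^{-\varphi}
    \le \frac{(2\pi)^{m/2}}{s^m V_m(Z)}.
  \]
  Markov's inequality with $s = \sqrt{m}/r$ bounds
  $\Prob(\abs{\Xi} \le r)$ by $r^m (2\pi e/m)^{m/2} / V_m(Z)$. Now use
  \eqref{E:zonoid} and $\omega_m \le (2\pi e/m)^{m/2}$.
\end{proof}

\begin{lemma}
  \label{T:radial}
  Let $\Phi$ be an even entire function on $\C$, real on $\R$, with
  $\Phi(0) = 1$ and $\abs{\Phi(z)} \le e^{\abs{\im z}}$. There are
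  $\theta_j \in \mathcal{M}_1(B_2^n)$ such that
  $\vert \widehat{\theta}_j \vert \le 1$ and
  $\widehat{\theta}_j(\xi) \to \Phi(\abs{\xi})$ for all $\xi \in \R^n$.
\end{lemma}

\begin{proof}
  If $\zeta \in \C^n$ and $z^2 = \sum_i \zeta_i^2$, then
  $2 (\im z)^2 = \abs{z^2} - \re z^2 \le 2 \abs{\im \zeta}^2$. Hence
  $\Phi(\abs{\xi})$ extends to an entire function bounded by
  $e^{\abs{\im \zeta}}$. By the Paley--Wiener--Schwartz theorem it is
  the Fourier transform of a real distribution supported in $B_2^n$.
  Dilate this distribution by $1 - 1/j$ and convolve it with a smooth
  probability density supported in $j^{-1} B_2^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ellipsoid}]
  Only the lower bound needs proof, and it is trivial for a point. After
  translating, passing to a subspace and changing coordinates, we may
  assume $\mathcal{E} = B_2^n$. Write $\mu_m = \mu_m^E(\mathcal{E})$ and
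  $G = \Mag{\mathcal{E}} \in (1, \infty)$. Apply Lemma \ref{T:radial} to
  $\Phi(z) = \bigl(\frac{\sin(z/m)}{z/m}\bigr)^m$. By dominated
  convergence and Lemma \ref{T:small-ball},
  \[
    \frac{1}{G} \le \E \min\bigl\{1, m/\abs{\Xi}\bigr\}^{2m}
    = \int_0^1 \Prob\bigl(\abs{\Xi} \le m u^{-1/(2m)}\bigr) \, du
    \le \frac{2 (2\pi e)^m}{\mu_m}.
  \]
  Thus
  \begin{equation}
    \label{E:termwise}
    \mu_m \le 2 (2\pi e)^m G, \qquad 1 \le m \le n.
  \end{equation}
  If $G \ge 2$, this gives
  $\sum_{m \ge 1} 200^{-m} \mu_m \le G/2 \le G - 1$.

  If $G < 2$, choose an integer $k$ with $2 \le G^k < 4$. We have
  $\Mag{k\mathcal{E}} \le G^k$ by \cite[Section 2]{LeMe-extremal}, so
  \eqref{E:termwise} for $k \mathcal{E}$ gives $k \mu_1 \le 16 \pi e$.
  Therefore $\mu_1 \le \frac{16 \pi e}{\log 2} \log G \le 200 \log G$.
  The second inequality of Theorem \ref{T:Meckes}, applied to
  $\mathcal{E}/50$, now gives
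  $\sum_m 200^{-m} \mu_m \le e^{\mu_1/200} \le G$.
\end{proof}

If $\mathcal{E} \subseteq K \subseteq x + d\mathcal{E}$, then
\[
  \sum_m 4^{-m} \mu_m^E(K) \le \sum_m 200^{-m} \mu_m^E(50 d \mathcal{E})
  \le \Mag{50 d \mathcal{E}} \le \Mag{50 d K}.
\]
This proves \eqref{E:reverse} with $\lambda = 50\, d(K)$.

\section{Entire functions and Euclidean structure}
\label{S:entire}

In this section $X = (\R^n, \norm{\cdot})$ is any normed space, and
$d(X)$ is the distance from its unit ball to an ellipsoid. Let
$1 \le p < 2$ and $\beta \ge 1$. A \textbf{$(p,\beta)$-pair} on $X$
consists of a continuous function $\nu : \R^n \to [0,\infty)$ with
$\nu(t\xi) = \abs{t} \nu(\xi)$, and an entire function $\Psi$ on $\C^n$
which is real on $\R^n$, such that for all real vectors
\begin{gather}
  \label{E:pair-1}
  \norm{\xi} \le \beta \nu(\xi), \qquad
  \abs{\Psi(\xi) - \nu(\xi)^p} \le \tfrac{1}{8}\bigl(1 + \nu(\xi)^p\bigr), \\
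  \label{E:pair-2}
  \bigl\vert D^k \Psi(0)(\xi_1, \dots, \xi_k) \bigr\vert
  \le \norm{\xi_1} \cdots \norm{\xi_k} \qquad (k \ge 1).
\end{gather}
These conditions imply $\abs{\Psi(0)} \le 1/8$ and
\begin{equation}
  \label{E:pair-3}
  \abs{\Psi(\xi + i \eta)} \le e^{\norm{\xi} + \norm{\eta}}, \qquad
  \nu(\xi)^p \le \tfrac{1}{7}\bigl(8 \Psi(\xi) + 1\bigr), \qquad
  \nu(\xi) \le 4 \norm{\xi}.
\end{equation}
The last inequality follows from the other two by taking
$\norm{\xi} = 1$.

\begin{prop}
  \label{T:pair}
  If $X$ has a $(p,\beta)$-pair, then $d(X) \le C_p \beta^3$. If in
  addition $X$ is isometric to $\ell_r^n$ for some
  $1 \le r \le \infty$, then $d(X) \le C_p \beta$.
\end{prop}

The proof sets two estimates for random sums against each other. The
first bounds a sum from above by its covariance and its fourth moments.
We write $\norm{\cdot}_\pi$ for the projective norm on tensor powers of
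$X$.

\begin{lemma}
  \label{T:moments}
  Let $V_1, \dots, V_N$ be independent symmetric random vectors in a
  space with a $(p,\beta)$-pair. Suppose that $\norm{V_j} \le 1$ and
  \[
    \sum_{j=1}^N \Bigl( \norm{\E V_j \otimes V_j}_\pi + \E \norm{V_j}^4
    \Bigr) \le 2.
  \]
  Then $\E \bigl\Vert \sum_j V_j \bigr\Vert \le 4 \beta$.
\end{lemma}

\begin{proof}
  Let $S = \sum_j V_j$. Taylor expansion and independence give
  \[
    \E \Psi(S) = \sum_{k_1, \dots, k_N \ge 0}
    \frac{D^{k_1 + \dots + k_N} \Psi(0) \bigl(\E V_1^{\otimes k_1}
      \otimes \dots \otimes \E V_N^{\otimes k_N}\bigr)}{k_1! \cdots k_N!}.
  \]
  Odd moments vanish, and
  $\Vert \E V_j^{\otimes k} \Vert_\pi \le \E \norm{V_j}^4$ for
  $k \ge 4$. By \eqref{E:pair-2},
  \[
    \abs{\E \Psi(S)} \le \prod_{j=1}^N \Bigl(1 + \tfrac12
    \norm{\E V_j \otimes V_j}_\pi + \tfrac12 \E \norm{V_j}^4 \Bigr) \le e.
  \]
  Hence $\E \nu(S)^p \le 4$ by \eqref{E:pair-3}, and
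  $\E \norm{S} \le \beta \, \E \nu(S) \le 4\beta$.
\end{proof}

The second estimate goes in the opposite direction. It adapts to entire
functions the argument by which Nisan and Szegedy \cite{NiSz} bound the
sensitivity of a Boolean function in terms of its degree: average to
obtain a polynomial in one variable, then apply an inequality of Markov
type. Below, $\eps_1, \eps_2, \dots$ are independent random signs,
independent of everything else, and $\E_\eps$ is expectation over the
signs alone.

\begin{lemma}
  \label{T:Markov}
  Let $U_1, \dots, U_N$ be finitely valued random vectors in a space
  with a $(p,\beta)$-pair. Suppose that $\nu(U_j) = 1$ for each $j$, and
  that
  \begin{equation}
    \label{E:growth}
    \E \, \nu\Bigl( \sum_{j \in I} \eps_j U_j \Bigr)^2 \le 2 \abs{I}
    \qquad \text{for all } I \subseteq \{1, \dots, N\}.
  \end{equation}
  Suppose also that $D \ge 1$ and that the event
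  \[
    \Omega = \Bigl\{ \E_\eps \exp\Bigl( 4 \Bigl\Vert \sum_{j=1}^N \eps_j U_j
    \Bigr\Vert \Bigr) \le e^D \Bigr\}
  \]
  has probability at least $1/2$. Then $\sqrt{N} \le C_p D$.
\end{lemma}

\begin{proof}
  Put $a_I = \E \bigl[ 1_\Omega \Psi(\sum_{j \in I} \eps_j U_j) \bigr]$
  and
  \[
    Q(z) = \sum_{I} z^{\abs{I}} (1-z)^{N - \abs{I}} a_I.
  \]
  If $\nu(u) = 1$ then $\Psi(u) - \Psi(0) \ge 5/8$ by \eqref{E:pair-1}.
  Therefore
  \begin{equation}
    \label{E:Q-1}
    Q'(0) = \sum_{j=1}^N (a_{\{j\}} - a_\emptyset) \ge N/4.
  \end{equation}
  By \eqref{E:pair-1} and \eqref{E:growth},
  $\abs{a_I} \le \frac18 + \frac98 (2\abs{I})^{p/2}$. Jensen's inequality
  then gives
  \begin{equation}
    \label{E:Q-2}
    \abs{Q(z)} \le 3 (1 + Nz)^{p/2}, \qquad 0 \le z \le 1.
  \end{equation}

  Next let $z \in \C$ with $\abs{z} \le 1/2$. The function
  $1 + 2 \re \sum_{k \ge 1} z 2^{-k} e^{-ik\vartheta}$ is a probability
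  density with respect to $d\vartheta/2\pi$. If $\vartheta$ has this
  density and $W = 2 e^{i\vartheta}$, then $\E W^k = z$ for all
  $k \ge 1$. Hence $\E f(W) = (1-z) f(0) + z f(1)$ for every entire $f$.
  Taking independent copies of $W$, we obtain
  \[
    Q(z) = \E \Bigl[ 1_\Omega \Psi\Bigl( \sum_j W_j \eps_j U_j \Bigr) \Bigr].
  \]
  By \eqref{E:pair-3},
  $\abs{\Psi(\xi + i\eta)} \le \frac12 (e^{2\norm{\xi}} + e^{2\norm{\eta}})$.
  The function
  $t \mapsto \E_\eps \exp\bigl(2 \Vert \sum_j t_j \eps_j U_j \Vert\bigr)$
  is convex, so on $[-2,2]^N$ it is bounded by its common value at the
  vertices. Applying this to the real and imaginary parts of the $W_j$
  shows that
  \begin{equation}
    \label{E:Q-3}
    \abs{Q(z)} \le e^D, \qquad \abs{z} \le 1/2.
  \end{equation}

  On the half-disc $\{ \abs{w} < 1, \ \re w > 0\}$ consider the
  subharmonic function
  \[
    u(w) = \log \abs{Q(-w^2/2)} - \log 3 - p \log \bigl\vert 1 +
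    \sqrt{N} w \bigr\vert.
  \]
  It is at most $0$ on the diameter by \eqref{E:Q-2}, and at most $D$ on
  the arc by \eqref{E:Q-3}. The harmonic measure of the arc at $w$ is at
  most $\frac{4}{\pi}\abs{w}$, by the harmonic Schwarz lemma applied to
  its odd extension to the disc. Thus $u(w) \le 2D\abs{w}$. Taking
  $\abs{w} = 1/D$ bounds $Q$ on the circle $\abs{z} = 1/(2D^2)$, and
  Cauchy's estimate together with \eqref{E:Q-1} gives
  \[
    N/4 \le 6 e^2 D^2 \bigl( 1 + \sqrt{N}/D \bigr)^p.
  \]
  Since $p < 2$, this forces $\sqrt{N}/D \le C_p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{T:pair}]
  We use the criterion of Lindenstrauss and Pe{\l}czy\'nski (see
  \cite[Chapter 2]{Pisier}): $d(X)^2$ is the supremum of
  $\sum_i \norm{x_i}^2$ over finite families $(x_i)$ and $(y_j)$ such
  that $\sum_j \norm{y_j}^2 = 1$ and
  $\sum_j y_j \otimes y_j - \sum_i x_i \otimes x_i$ is positive
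  semidefinite. By adding vectors $x_i$, we may require this difference
  to be zero.

  Fix $(y_j)$ and put $\Sigma = \sum_j y_j \otimes y_j$, so that
  $\norm{\Sigma}_\pi \le 1$. Let $A$ be the supremum of
  $\sum_i \nu(x_i)^2$ over finite families with
  $\sum_i x_i \otimes x_i = \Sigma$. It is finite, since
  $\sum_i \abs{x_i}^2$ is the trace of $\Sigma$. Because
  $\norm{\cdot} \le \beta \nu$, it suffices to prove that
  $A \le C_p \beta^4$.

  Choose such a family of nonzero vectors with
  $a = \sum_i \nu(x_i)^2 \ge A/2$. Let $U$ take the values
  $\pm x_i/\nu(x_i)$, each with probability $\nu(x_i)^2/(2a)$. Then
  \[
    \nu(U) = 1, \qquad \norm{U} \le \beta, \qquad
    \E \, U \otimes U = \Sigma/a.
  \]
  Let $U_1, \dots, U_N$ be independent copies of $U$. A sum $S$ of $k$ of
  them takes finitely many values and has $\E\, S \otimes S = k\Sigma/a$.
  The definition of $A$ therefore gives $\E \nu(S)^2 \le kA/a \le 2k$,
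  which is \eqref{E:growth}. Moreover, Lemma \ref{T:moments} applies to
  $V_j = U_j/\Lambda$ with $\Lambda = \sqrt{N/a} + \beta N^{1/4}$. Hence
  \begin{equation}
    \label{E:mean}
    L := \E \Bigl\Vert \sum_j \eps_j U_j \Bigr\Vert \le 4 \beta \Lambda.
  \end{equation}

  To pass to exponential moments, let $\chi(t) = \min\{t^2, \abs{t}\}$,
  and let $\tau(t)$ be the point of $[-1,1]$ nearest to $t$. Both
  $\abs{t - \tau(t)}$ and $\tau(t)^2$ are at most $\chi(t)$. With $f$
  ranging over the unit ball of $X^*$, put
  \[
    R = \sup_f \sum_j \chi(f(U_j)), \qquad
    H = \sup_f \sum_j \eps_j \tau(f(U_j)).
  \]
  Then $\Vert \sum_j \eps_j U_j \Vert \le R + H$. The functions $\tau$
  and $\chi/2$ are $1$-Lipschitz and vanish at $0$, and
  $\E \chi(f(U)) \le \E f(U)^2 \le 1/a$. Symmetrization and the
  contraction principle for Rademacher processes
  \cite[Section 4.5]{LeTa} give
  \[
    \E H \le L, \qquad \E R \le N/a + 4L.
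  \]
  Given the $U_j$, the variable $H$ is a convex $\sqrt{R}$-Lipschitz
  function of the signs. The concentration inequality for such functions
  \cite[Chapter 6]{BLM} gives
  $\E_\eps e^{4H} \le \exp(4 \E_\eps H + CR)$. By Markov's inequality and
  \eqref{E:mean}, Lemma \ref{T:Markov} therefore applies with
  $D = C(\beta \Lambda + N/a)$. So there is a constant $\kappa \ge 1$,
  depending only on $p$, such that for every $N$,
  \[
    \sqrt{N} \le \kappa \Bigl( \beta \sqrt{N/a} + \beta^2 N^{1/4} + N/a \Bigr).
  \]
  For $N = \lceil (2 \kappa \beta^2)^4 \rceil$ the middle term
  contributes at most $\sqrt{N}/2$. Thus
  $1 \le 2\kappa (\beta/\sqrt{a} + \sqrt{N}/a)$, and
  $A \le 2a \le C_p \beta^4$. This proves the first assertion.

  Now let $X = \ell_r^n$, so that $d(X) \le n^{\abs{1/r - 1/2}}$. If
  $r \le 2$, Lemma \ref{T:moments} with $V_j = \eps_j e_j/\sqrt{n}$ gives
  $n^{1/r - 1/2} \le 4\beta$. Suppose $r > 2$. Averaging $\nu^p$ and
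  $\Psi$ over signed permutations preserves \eqref{E:pair-1} and
  \eqref{E:pair-2}, so we may assume that $\nu$ is invariant under them.
  Write $\nu_k = \nu(e_1 + \dots + e_k)$, and choose $k$ maximizing
  $\nu_k^2/k$. Let $N = \lfloor n/k \rfloor$, and let $U_1, \dots, U_N$ be
  the indicator vectors of disjoint $k$-element sets, divided by $\nu_k$.
  The choice of $k$ gives \eqref{E:growth}. We may take
  $D = 4 n^{1/r}/\nu_k$, which is at least $1$ by \eqref{E:pair-3}. Lemma
  \ref{T:Markov} gives $\sqrt{n/k} \le C_p n^{1/r}/\nu_k$, and hence
  \[
    1/\beta \le \nu_1 \le \nu_k/\sqrt{k} \le C_p \, n^{1/r - 1/2}.
    \qedhere
  \]
\end{proof}

\section{Proof of the lower bounds in Theorem \ref{T:main}}
\label{S:lower}

The \textbf{maximal energy} of a nonempty compact set $X \subseteq L_1$
is
\[
  M(X) = \sup_{\theta \in \mathcal{M}_1(X)} \iint \norm{x-y} \,
  d\theta(x) \, d\theta(y).
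\]
The following is contained in \cite[Theorem 3.1]{Pendyala} and its proof.

\begin{prop}
  \label{T:energy}
  We have $\Mag{tX} \le e^{t M(X)}$ for all $t > 0$, and
  $(\Mag{tX} - 1)/t \to M(X)$ as $t \to 0^+$.
\end{prop}

Together with Theorem \ref{T:Meckes}, this gives
$M(K) \le \mu_1^E(K)/4$. On the other hand, if $\lambda > \lambda(K)$,
then $1 + t \mu_1^E(K)/4 \le e^{\lambda t M(K)}$ for all $t > 0$. Hence
\begin{equation}
  \label{E:lambda-M}
  \mu_1^E(K) \le 4 \lambda(K) M(K)
\end{equation}
in every hypermetric space $E$. Our task is thus to find a norm for
which $M(K)$ is much smaller than $\mu_1^E(K)$.

Let $K = -K$ be a convex body, let $S_K = \{ \xi : h_K(\xi) = 1 \}$, and
let $1 \le p < 2$. For $\theta \in \mathcal{M}_1(K)$ define
\begin{equation}
  \label{E:I}
  I_\theta(\xi) = \iint \abs{\inprod{\xi}{x-y}}^p d\theta(x) \, d\theta(y)
  = b_p \int_0^\infty \frac{1 - \vert \widehat{\theta}(t\xi) \vert^2}{t^{1+p}} \, dt,
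\end{equation}
where $1/b_p = \int_0^\infty (1 - \cos t) t^{-1-p} \, dt$. The second
expression shows that $I_\theta(\xi)$ is concave in $\theta$. The next
lemma says that a measure with large energy in all directions produces a
pair.

\begin{lemma}
  \label{T:measure-pair}
  For every $\theta \in \mathcal{M}_1(K)$ we have $I_\theta \le C_p$ on
  $S_K$. If $\delta > 0$ and $I_\theta \ge \delta^p$ on $S_K$, then the
  normed space $(\R^n, h_K)$ has a $(p,\beta)$-pair with
  $\beta \le C_p/\delta$.
\end{lemma}

\begin{proof}
  Let $F = \re \widehat{\theta}$, and define the $p$-homogeneous even
  functions
  \[
    \phi(\xi) = \int_0^\infty \frac{1 - F(t\xi)}{t^{1+p}} \, dt, \qquad
    J(\xi) = \int_0^\infty \frac{(1 - F(t\xi))^2}{t^{1+p}} \, dt.
  \]
  Then $\phi(\xi) = b_p^{-1} \int \abs{\inprod{\xi}{x}}^p d\theta(x)$ is
  continuous, and $I_\theta \le b_p (2\phi - J)$ by \eqref{E:I}.

  Fix $\xi \in S_K$ and let $g(t) = (1 - F(t\xi))/t^2$. For
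  $\abs{s} \le 1$, the function $t \mapsto (1 - \cos st)/t^2$ is the
  Fourier transform of a tent function supported in $[-1,1]$. Hence $g$
  is the Fourier transform of a bounded function supported in $[-1,1]$.
  The Cauchy--Schwarz inequality and Plancherel's theorem give
  $\Vert g^{(k)} \Vert_\infty \le \norm{g}_2/\sqrt{\pi}$ for all
  $k \ge 0$. In particular,
  \[
    \norm{g}_2^2 \le \frac{2}{\pi} \norm{g}_2^2 + 2 \int_1^\infty g^2
    \le \frac{2}{\pi} \norm{g}_2^2 + 2 J(\xi),
  \]
  and so
  \begin{equation}
    \label{E:g}
    \Vert g^{(k)} \Vert_\infty \le 2 \sqrt{J(\xi)}, \qquad k \ge 0.
  \end{equation}
  Using \eqref{E:g} on $(0,1)$ and the Cauchy--Schwarz inequality on
  $(1,\infty)$, we obtain $\phi \le C_p \sqrt{J}$ on $S_K$. Therefore
  $2\phi - J \le C_p$ on $S_K$, which is the first assertion.

  Suppose now that $I_\theta \ge \delta^p$ on $S_K$. Then $J \le 2\phi$
  and $\phi \ge \delta^p h_K^p/(2b_p)$ on $\R^n$. In particular
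  $J \le C_p$ on $S_K$. Put
  \[
    \nu = \phi^{1/p}, \qquad
    \Psi(\xi) = \int_0^{32} \frac{1 - F(t\xi)}{t^{1+p}} \, dt.
  \]
  The function $\Psi$ is entire and vanishes to second order at $0$. By
  the Cauchy--Schwarz inequality,
  \[
    \abs{\Psi - \phi} \le \sqrt{J/32} \le \sqrt{\phi}/4 \le (1 + \phi)/8.
  \]
  For $\xi \in S_K$ and $k \ge 2$, \eqref{E:g} gives
  \[
    \bigl\vert D^k \Psi(0)(\xi, \dots, \xi) \bigr\vert
    = k(k-1) \, \bigl\vert g^{(k-2)}(0) \bigr\vert \, \frac{32^{k-p}}{k-p}
    \le C_p^k.
  \]
  Polarization costs a factor of at most $k^k/k! \le e^k$. Thus
  \eqref{E:pair-2} holds for a norm $C_p h_K$, and \eqref{E:pair-1} holds
  for this norm with $\beta = C_p/\delta$. Since $\delta \le C_p$ by the
  first assertion, we can arrange that $\beta \ge 1$. Finally,
  $(\R^n, C_p h_K)$ is isometric to $(\R^n, h_K)$.
\end{proof}

For a measure $\sigma$ on $\R^n$, write
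$\norm{x}_\sigma = \bigl( \int \abs{\inprod{x}{\xi}}^p d\sigma(\xi) \bigr)^{1/p}$.

\begin{prop}
  \label{T:bad-norm}
  Let $K = -K$ be a convex body and $1 \le p < 2$. There are a finite
  measure $\sigma$ on $S_K$ of mass at least $1$ and a number
  $0 < b \le C_p \, d(K)^{-1/3}$ such that $\norm{\cdot}_\sigma$ is a
  norm and the kernel $b^p - \norm{x-y}_\sigma^p$ is positive
  semidefinite on $K$. If $K = B_q^n$, we can take $b \le C_p/d(K)$.
\end{prop}

\begin{proof}
  By duality, the space $(\R^n, h_K)$ is at distance $d(K)$ from
  $\ell_2^n$. Let $\delta = C_p \, d(K)^{-1/3}$, or $\delta = C_p/d(K)$
  if $K = B_q^n$. If this constant is large enough, Lemma
  \ref{T:measure-pair} and Proposition \ref{T:pair} show that no
  $\theta \in \mathcal{M}_1(K)$ has $I_\theta \ge \delta^p$ on $S_K$. The
  set
  \[
    \{ f \in C(S_K) : f \le I_\theta \text{ for some }
    \theta \in \mathcal{M}_1(K) \}
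  \]
  is convex, since $I_\theta$ is concave in $\theta$, and it is disjoint
  from the open convex set $\{ f : f > \delta^p \}$. A functional
  separating them is necessarily positive. So there is a probability
  measure $\sigma_0$ on $S_K$ with
  $\int I_\theta \, d\sigma_0 \le \delta^p$ for all $\theta$.

  Obtain $\sigma$ by adding to $\sigma_0$ small atoms at $n$ linearly
  independent points of $S_K$. Since $I_\theta \le C_p$, we can ensure
  that $\int I_\theta \, d\sigma \le b^p := 2\delta^p$ for all $\theta$.
  The quadratic form of $b^p - \norm{x-y}_\sigma^p$ is then nonnegative
  on measures of mass $1$. By scaling and continuity it is nonnegative on
  all signed measures.
\end{proof}

Two facts convert this into a statement about $M$ and $\mu_1$.

\begin{lemma}
  \label{T:Lp}
  Let $1 \le p < 2$.
  \begin{enumerate}
  \item If $X \subseteq L_p$ is compact, $b > 0$, and
    $b^p - \norm{x-y}^p$ is positive semidefinite on $X$, then
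    $M(X) \le b$.
  \item If $E = (\R^n, \norm{\cdot}_\sigma)$ is a normed space and
    $K = -K$ is a convex body, then
    $\mu_1^E(K) \ge c_p \bigl( \int h_K^p \, d\sigma \bigr)^{1/p}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The kernel $k = 1 - \norm{x-y}^p/b^p$ is positive semidefinite and
  equals $1$ on the diagonal, so $\abs{k} \le 1$. The power series of
  $1 - (1-k)^{1/p}$ has nonnegative summable coefficients. By the Schur
  product theorem, $1 - \norm{x-y}/b$ is positive semidefinite.

  (2) For $p = 1$ we have $\mu_1^E(K) = 4 \int h_K \, d\sigma$. Let
  $p > 1$, and rescale so that $\int h_K^p \, d\sigma = 1$. Let $\Theta$
  be the symmetric $p$-stable vector whose L\'evy measure is the image of
  $\abs{t}^{-1-p} dt \, d\sigma(\xi)$ under $(t,\xi) \mapsto t\xi$. Then
  $\E \abs{\inprod{\Theta}{x}} = m_p \norm{x}_\sigma$, where
  $m_p \in (0,\infty)$ depends only on $p$. By \eqref{E:HT},
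  $\mu_1^E(K) = 4 \, \E h_K(\Theta)/m_p$.

  The L\'evy measure of $\{h_K \ge 1\}$ is $2/p$. Hence $\Theta$ is the
  sum of a Poisson number, with mean $2/p$, of jumps in this set, and an
  independent centered vector. By Jensen's inequality, $\E h_K(\Theta)$
  is at least the probability $(2/p) e^{-2/p}$ that there is exactly one
  such jump.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{T:main}]
  If $K = -K$, the norm from Proposition \ref{T:bad-norm} with $p = 1$
  has $M(K) \le b$ and $\mu_1^E(K) \ge 4$. By \eqref{E:lambda-M},
  $\lambda(K) \ge 1/b$. This proves the claims for symmetric bodies and
  for $B_q^n$.

  For general $K$, the body $K - K$ contains a translate of $K$, and
  $\mu_1^E(K-K) = 2\mu_1^E(K)$. So \eqref{E:lambda-M} gives
  $\mu_1^E(K-K) \le 8 \lambda(K) M(K-K)$ for every $E$. The preceding
  argument yields
  \begin{equation}
    \label{E:difference}
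    d(K-K) \le C \lambda(K)^3.
  \end{equation}

  It remains to bound the asymmetry of $K$. Let $r$ be maximal such that
  $K$ contains a translate of $r(K-K)$, and translate $K$ so that
  $h_K \ge r w_K$. The origin lies in the convex hull of the unit vectors
  at which equality holds, since otherwise a small translation would make
  the inequality strict on $S^{n-1}$. Let $\rho$ be a probability measure
  on these vectors with barycenter $0$, and define a seminorm by
  \eqref{E:rho}. For $x \in K$, the function
  $u_x(y) = h_K(y) - \inprod{x}{y}$ is nonnegative and has
  $\int u_x \, d\rho = r \int w_K \, d\rho$. Therefore
  \begin{equation}
    \label{E:min}
    \norm{x - x'} = 2 r \int w_K \, d\rho
    - 2 \int \min\{u_x, u_{x'}\} \, d\rho.
  \end{equation}
  The kernel $\min\{s,t\}$ is positive semidefinite on $[0,\infty)$, so
  $M(K) \le 2r \int w_K \, d\rho$ for this seminorm. Adding
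  $\eta \abs{\cdot}$ makes it a norm and increases $M(K)$ by at most
  $O(\eta)$. Applying \eqref{E:lambda-M} and letting $\eta \to 0$, we find
  that
  \[
    \lambda(K) \ge 1/(4r).
  \]
  With \eqref{E:difference}, this gives
  $d(K) \le d(K-K)/r \le C\lambda(K)^4$. For a simplex,
  $r = 1/(n+1)$ and $d(K) \le n$, so $\lambda(K) \ge d(K)/4$.
\end{proof}

\section{Application: finiteness of magnitude}
\label{S:finite}

\begin{proof}[Proof of Theorem \ref{T:finite}]
  (1) Choose a Hilbertian unit ball $B$ with
  $B \subseteq B_Y \subseteq dB$. The set $\mathcal{E} = TB$ is compact,
  and $\mathcal{E} \subseteq K \subseteq d\mathcal{E}$. For each
  finite-dimensional subspace $F \subseteq L_1$, the section
  $\mathcal{E} \cap F$ is an ellipsoid. By Theorem \ref{T:ellipsoid},
  \[
    \mu_1^F(K \cap F) \le d \, \mu_1^F(\mathcal{E} \cap F)
    \le 200 \, d \Mag{K}.
  \]
  So finite magnitude implies $\mu_1(K) < \infty$. The converse is
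  \cite[Corollary 1.4]{MM-HT}.

  (2) A Banach space whose finite-dimensional subspaces are uniformly
  isomorphic to Euclidean spaces is isomorphic to a Hilbert space
  \cite[Chapter 2]{Pisier}. Hence $Y^*$ has finite-dimensional subspaces
  $X_j$, $j \ge 1$, with $d(X_j)$ as large as we please. Apply
  Proposition \ref{T:bad-norm} to the unit ball of $X_j^*$. For suitable
  $X_j$ we obtain a measure $\sigma_j$ of mass at least $1$ on the unit
  sphere of $X_j$ with the following property. If
  $T_j : Y \to L_p(\sigma_j)$ is given by $(T_j y)(\xi) = \xi(y)$, then
  \[
    2^{-j} - \norm{T_j y - T_j y'}^p
  \]
  is positive semidefinite on $B_Y$. Testing this on pairs $\pm y$ gives
  $\norm{T_j}^p \le 2^{-j}$.

  The operator $T = (T_j)_{j \ge 1}$ maps $Y$ into the $\ell_p$-sum of the
  spaces $L_p(\sigma_j)$, which embeds isometrically in $L_p$. It is
  compact, being a limit of finite-rank operators. Summing the kernels
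  shows that $1 - \norm{x-x'}^p$ is positive semidefinite on
  $K = \overline{TB_Y}$. Lemma \ref{T:Lp}(1) and Proposition
  \ref{T:energy} give $\Mag{tK} \le e^t$.

  Given $k$, choose a finite symmetric set $P \subseteq B_Y$ such that
  $\max_{y \in P} \xi(y) \ge 1/2$ for all unit vectors
  $\xi \in X_1 \cup \dots \cup X_k$. Lemma \ref{T:Lp}(2), applied to
  $\conv TP$ in its linear span, gives
  \[
    \mu_1(K) \ge c_p \Bigl( \sum_{j=1}^k \int \max_{y \in P}
    \abs{\xi(y)}^p d\sigma_j(\xi) \Bigr)^{1/p} \ge \tfrac12 c_p k^{1/p}.
  \]
  Thus $\mu_1(K) = \infty$.
\end{proof}

\begin{rmk}
  Without symmetry, there is an explicit counterexample in $\ell_1$. Let
  $\Delta_n = \conv\{e_1, \dots, e_n\} \subseteq \ell_1^n$ for $n \ge 2$;
  the triangle used in \cite{Pendyala} is $\Delta_3$. We have
  $\mu_1(\Delta_n) = 2n$, while $M(\Delta_n) \le 2$ as in \eqref{E:min}.
  The product of the sets $2^{-j} \Delta_{2^j}$, $j \ge 1$, therefore has
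  $M \le 2$ and $\mu_1 = \infty$.
\end{rmk}

\section{Application: magnitude at small scales}
\label{S:first-order}

By Proposition \ref{T:energy}, formula \eqref{E:first-order} is
equivalent to equality in the bound $M(K) \le \mu_1^E(K)/4$. We analyze
equality through the moment conditions for the Radon transform, which
Boman \cite{Boman} used to characterize ellipsoids in a related problem.

\begin{proof}[Proof of Theorem \ref{T:first-order}]
  Let $\rho$ be the generating measure. For the first assertion we may
  assume that $K = B_2^n$. Take $\theta_j$ from Lemma \ref{T:radial} with
  $\Phi = \cos$. By \eqref{E:I} with $p = 1$ and Fatou's lemma,
  \[
    M(K) \ge \frac{2}{\pi} \int \int_0^\infty \frac{\sin^2 t}{t^2} \, dt
    \, d\rho = \rho(S^{n-1}) = \tfrac14 \mu_1^E(K).
  \]

  For the second, let $\theta \in \mathcal{M}_1(K)$, and for
  $y \in S^{n-1}$ write $a = -h_K(-y)$, $b = h_K(y)$ and
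  $G_y(s) = \theta\{x : \inprod{x}{y} \le s\}$. Then
  \begin{align*}
    \iint \norm{x-x'} \, d\theta(x) \, d\theta(x')
    &= \int \int_a^b 2 G_y (1 - G_y) \, ds \, d\rho(y) \\
    &= \tfrac14 \mu_1^E(K) - 2 \int \int_a^b \bigl(G_y - \tfrac12\bigr)^2
      ds \, d\rho(y).
  \end{align*}
  If $M(K) = \mu_1^E(K)/4$, the last integral tends to $0$ along some
  sequence of measures. Along this sequence, for $k = 1, 2$,
  \[
    \int \inprod{x}{y}^k d\theta(x) = b^k - \int_a^b k s^{k-1} G_y(s) \, ds
    \longrightarrow \frac{a^k + b^k}{2}
    \qquad \text{in } L_2(\rho).
  \]
  The homogeneous polynomials of degree $k$ form a finite-dimensional,
  hence closed, subspace of $L_2(\rho)$. If $\rho$ has full support, it
  follows by continuity that $(a+b)/2$ is a linear form in $y$ and
  $(a^2+b^2)/2$ is a quadratic form. Then $(b-a)^2/4$ is a nonnegative
  quadratic form. So $h_K$ is the sum of a linear form and the square root
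  of such a quadratic form, and $K$ is an ellipsoid.

  For $\ell_p^n$ with $1 < p \le 2$, \eqref{E:rho} holds for a multiple of
  the law of $n$ independent standard symmetric $p$-stable variables. This
  law has a positive density, so the generating measure has full support.
\end{proof}

\section{Some remarks on Hilbert space}
\label{S:remarks}

Proposition \ref{T:pair} has a consequence which does not involve
magnitude. Say that a function on a real Banach space is \textbf{entire
  of exponential type} if it has the form $\sum_{k \ge 0} P_k/k!$, where
$P_k$ is a continuous $k$-homogeneous polynomial and
$\sup_{k \ge 1} \norm{P_k}^{1/k} < \infty$.

\begin{cor}
  \label{T:Hilbert}
  A real Banach space is isomorphic to a Hilbert space if and only if some
  equivalent norm differs by a bounded function from an entire function of
  exponential type.
\end{cor}

\begin{proof}
  On a Hilbert space, the function
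  $\frac{2}{\pi} \int_0^1 (1 - \cos t\norm{\xi}) \, t^{-2} \, dt$ is entire
  of exponential type and lies within $4/\pi$ of $\norm{\xi}$. Conversely,
  suppose that $\abs{\Psi - \norm{\cdot}} \le a$ with $a > 0$. After
  multiplying the norm of the space by a large constant, the functions
  $\norm{\cdot}/(8a)$ and $\Psi/(8a)$ restrict to a $(1,\beta)$-pair on
  each finite-dimensional subspace, with a common $\beta$. By Proposition
  \ref{T:pair}, these subspaces are uniformly Euclidean.
\end{proof}

Other results relating smoothness to Hilbertian structure are due to
Meshkov \cite{Meshkov} and Deville \cite{Deville}. Smoothness alone does
not suffice in Corollary \ref{T:Hilbert}: by a theorem of Kurzweil
\cite{Kurzweil}, every continuous function on $\ell_4$ is a uniform limit
of real analytic functions.

Two limitations of our results should be noted. First, we have not found
the optimal exponents in Theorem \ref{T:main}, and we do not know whether
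$\lambda(K) \ge c \, d(K)$ for all $K$. Second, the condition $p < 2$ is
used in both Lemma \ref{T:Markov} and Lemma \ref{T:measure-pair}. Theorem
\ref{T:finite}(2) therefore gives no information about Conjecture
\ref{C:finite} for subsets of a Hilbert space.

\end{document}
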